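\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Weights for local maximal operators]{A characterization of the weights for generalized local maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the weights for which local maximal operators, with a variable bound on the radii, satisfy the fractional Sobolev inequality of Luiro and V\"ah\"akangas on all open sets. The result covers all $s\ge0$ and $1<p<\infty$, and the class obtained is strictly larger than $A_p$. We also show that the inequality fails for $p=1$, and we prove the endpoint bound $W^{s,p}\to W^{\alpha s,p}$ for $\alpha$-H\"older radius functions, which Luiro and V\"ah\"akangas left open.
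\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the weights for which the local maximal operators $M_R$ respect fractional smoothness. Let $\emptyset\ne G\subset\R^n$ be open and let $d(x)=\dist(x,\R^n\setminus G)$, which is infinite if $G=\R^n$. A \emph{radius function} on $G$ is a measurable $R:G\to[0,\infty)$ with $R\le d$. It defines the operator
\[
M_Rf(x)=\sup_{0\le r\le R(x)}\fint_{B(x,r)}|f(y)|\,dy,\qquad x\in G,
\]
where the average for $r=0$ means $|f(x)|$. We call a weight $\omega$ \emph{$(s,p)$-admissible} if there is a constant $C$ such that
\begin{equation}\label{main}
\begin{split}
\int_G\int_G&\frac{|M_Rf(x)-M_Rf(y)|^p}{(|x-y|+|R(x)-R(y)|)^{sp}}\,\omega(x-y)\,dy\,dx\\
&\le C\int_G\int_G\frac{|f(x)-f(y)|^p}{|x-y|^{sp}}\,\omega(x-y)\,dy\,dx
\end{split}
\end{equation}
for all $G$, all radius functions $R$ and all $f\in L^p(G)$. Both sides depend only on the even part of $\omega$, so we take all weights to be even.

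Luiro and V\"ah\"akangas \cite[Theorem 4.1]{LV} proved that $A_p$ weights are $(s,p)$-admissible for $0\le s\le2$ and $1<p<\infty$. Their model was Muckenhoupt's theorem \cite{Mu}, which is an equivalence. Our main result, Theorem \ref{t.main}, is the corresponding equivalence for \eqref{main}. For each $s\ge0$ and $1<p<\infty$, a weight is admissible if and only if it belongs to the class $A_{s,p}$ of \S\ref{s.class}. This class is defined by a moment condition and an inequality for the average over a single ball. Nothing is assumed in advance about the doubling or decay of $\omega$.

For a fixed $s>0$, the second condition involves test functions. The weights that work for all $s$ at once have a description in closed form, which we state here and derive in \S\ref{s.explicit}.

\begin{theorem}\label{t.intro}
Let $1<p<\infty$, let $\omega$ be a weight, and write $\mu(r)=\int_{B(0,r)}\omega$. The following are equivalent.
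\begin{itemize}
\item[(a)] $\omega$ is $(0,p)$-admissible.
\item[(b)] $\omega$ is $(s,p)$-admissible for every $s\ge0$.
\item[(c)] There are $A,L>1$ such that $0<2\mu(r)\le\mu(Lr)$ for all $r>0$ and
\begin{equation}\label{smeared}
\Big(\fint_Q v\Big)\Big(\fint_Q v^{-1/(p-1)}\Big)^{p-1}\le A,\qquad v=\omega*\chi_U+\mu(\ell),
\end{equation}
for every cube $Q$, of side length $\ell$, and every bounded measurable $U\subset\R^n$.
\end{itemize}
\end{theorem}

Thus (c) is the weakest hypothesis that can replace $A_p$ in \cite[Theorem 4.1]{LV}. It holds for $|h|^{\varepsilon-n}$ with any $\varepsilon>0$, whereas $A_p$ requires $\varepsilon<np$. It also holds for some weights that vanish on open sets. In the other direction, if $|h|^{-sp}\omega(h)$ satisfies a natural tail bound, then the moment condition alone decides admissibility (Theorem \ref{t.tail}).

Two endpoints are settled in \S\ref{s.end}. For bounded $G$ and $\alpha$-H\"older $R$, it is shown in \cite[\S5]{LV} that $M_R:W^{s,p}(G)\to W^{\sigma,p}(G)$ is bounded if $\sigma<\alpha s$ and can be unbounded if $\sigma>\alpha s$. The case $\sigma=\alpha s$ is left open there, and Theorem \ref{t.holder} proves boundedness in that case. Proposition \ref{p.one} shows that the restriction $p>1$ cannot be removed.

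Let us finally place these results in the literature. Sobolev bounds for the Hardy--Littlewood maximal operator begin with Kinnunen \cite{Ki}, and for its local version with Kinnunen and Lindqvist \cite{KL}. Fractional smoothness is treated in \cite{Ko,Lu,LV0}. Later work on domains includes fractional maximal functions \cite{RSW} and commutators \cite{LXY}. For recent $W^{1,1}$ gradient bounds in $\R^n$, see \cite{OA,Lo}. We know of no earlier necessary condition for \eqref{main}. The Poincar\'e inequality of \S\ref{s.class} is related to comparability results for nonlocal forms, such as those in \cite{DK}.

Several of our tools are borrowed. The comparison of two nested balls in Lemma \ref{l.point} adapts an idea of \cite{Lu,LV0,LV}. Proposition \ref{p.max} combines the Rubio de Francia algorithm \cite{RdF} with the sharp reverse H\"older inequality for $A_1$ weights \cite{LOP}. This is a known route to self-improvement in function lattices; see \cite{LO,Ni}. We also use Maz'ya's truncation method \cite{Ma} and discretizing sequences as in \cite{GP}.

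\section{Notation and preliminaries}

Balls are open, and $\lambda B$ is the concentric dilate of $B$. We write $f_S=\fint_Sf$, $v(S)=\int_Sv$ and $\Delta_hf=f(\cdot+h)-f$. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$. The operator $M_r$ corresponds to the constant radius function $r$ on $\R^n$, and $M_d$ to $R=d$ on a bounded set $G$. Both are dominated by the Hardy--Littlewood operator. Constants in $\lesssim$ and $\simeq$ depend only on $n,s,p$ and the constants in the hypotheses on $\omega$. Except in Proposition \ref{p.one}, we assume $1<p<\infty$.

A \emph{weight} is an even function $0\le\omega\in L^1_{\rm loc}(\R^n)$ that is positive on a set of positive measure. Given $\omega$ and $s\ge0$, we put
\begin{gather*}
K(h)=|h|^{-sp}\omega(h),\qquad K_U(x)=\int_UK(x-y)\,dy,\\
E_G(f)=\int_G\int_G|f(x)-f(y)|^pK(x-y)\,dy\,dx,\qquad
E^T(f)=\int_{|h|<T}\|\Delta_hf\|_p^p\,K(h)\,dh.
\end{gather*}
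These energies do not increase when $f$ is composed with a $1$-Lipschitz function. The size of $K$ is measured by
\[
\Psi(t)=\int_{|h|<t}\Big(\frac{|h|}t\Big)^{p\min\{s,1\}}K(h)\,dh,\qquad
H(t,T)=\int_{|h|<T}\min\Big\{1,\frac{|h|}t\Big\}^pK(h)\,dh,
\]
and we set
\[
w_t^G(x)=\Psi(t)+\int_{G\setminus B(x,t)}K(x-y)\,dy,\qquad x\in\R^n.
\]
Note that $H(t,t)\le\Psi(t)$ and that $t^p\Psi(t)$ is non-decreasing. If $s\le1$, then $\Psi(t)=t^{-sp}\omega(B(0,t))$. If $s>1$, then $\Psi$ is either finite everywhere or infinite everywhere. We call $\Psi$ \emph{doubling} if $0<\Psi(2t)\lesssim\Psi(t)<\infty$ for all $t>0$. In that case $\Psi(t)\simeq\Psi(t')$ and $w^G_t\simeq w^G_{t'}$ whenever $t\simeq t'$.

Let $P_t$ be convolution with a standard mollifier supported in $B(0,t)$, and let $P_0f=f$ and $P_\infty f=0$. For $f\in L^p(\R^n)$ define
\[
\Omega(f,t)=\inf\big\{\|f-g\|_p+t\|\nabla g\|_p: g\in W^{1,p}(\R^n)\big\}.
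\]
This is a seminorm in $f$. It is non-decreasing in $t$, while $\Omega(f,t)/t$ is non-increasing. Minkowski's inequality and the bound $\|\Delta_hg\|_p\le|h|\|\nabla g\|_p$ give the standard estimates
\begin{equation}\label{kfun}
\Omega(f,t)\le\|f-P_tf\|_p+t\|\nabla P_tf\|_p\lesssim\Big(\fint_{B(0,t)}\|\Delta_hf\|_p^p\,dh\Big)^{1/p}\lesssim\Omega(f,t).
\end{equation}

\section{The class $A_{s,p}$}\label{s.class}

In this section we define the class of weights and prove that its members support a Poincar\'e inequality, Proposition \ref{p.poincare}.

\begin{definition}
A weight $\omega$ belongs to $A_{s,p}$ if there are $A\ge1$ and $\lambda\ge2$ with the following two properties. First, for all $r>0$ and all unit vectors $e$,
\begin{equation}\label{N}
\Psi(r)\le Ar^{-p}\int_{|h|<r}|h\cdot e|^pK(h)\,dh.\tag{N}
\end{equation}
Second, for all balls $B$, measurable sets $U\subset\R^n\setminus\lambda B$ and measurable $f\ge0$,
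\begin{equation}\label{S}
(f_B)^p\int_BK_U\le A\int_{\lambda B}f^pK_U+A\,E_{\lambda B}(f).\tag{S}
\end{equation}
\end{definition}

Recall that $v\in A_p$ means $(f_B)^pv(B)\lesssim\int_Bf^pv$ for all $B$ and $f\ge0$. So \eqref{S} is an $A_p$ condition for the functions $K_U$, up to an error given by the local energy. It remains true if $\lambda$ is increased. By monotone convergence, it suffices to check it for bounded $f$ and for compact $U$ disjoint from $\overline{\lambda B}$.

\begin{lemma}\label{l.doubling}
If \eqref{S} holds and $\Psi$ is finite, then $\Psi$ is doubling.
\end{lemma}

\begin{proof}
Take $B=B(0,r)$, $f(x)=(1-4|x|/r)_+$ and $U=\{\lambda r<|y|<(\lambda+\frac14)r\}$. Put $\rho=(\lambda+\frac12)r$. The right side of \eqref{S} is $\lesssim r^nH(r,\rho)\lesssim r^n\Psi(\rho)$. If $\rho\le|h|<(\lambda+1)r$, then $\{x\in B:x+h\in U\}$ contains a ball of radius $r/8$. Hence $K(\{\rho\le|h|<(\lambda+1)r\})\lesssim\Psi(\rho)$, and so $\Psi((\lambda+1)r)\lesssim\Psi((\lambda+\frac12)r)$. Now iterate, and note that $\Psi(t)>0$ for large $t$.
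\end{proof}

\begin{lemma}\label{l.cone}
Suppose that \eqref{N} holds and $\Psi$ is doubling.
\begin{itemize}
\item[(a)] There is $c\in(0,1)$ such that, for $t\le T$ and each cone $\Gamma_e=\{h:h\cdot e>c|h|\}$, $|e|=1$,
\[
H(t,T)\simeq\sum_{j\ge0,\ 2^jt\le T}\Psi(2^jt)\simeq\int_{\Gamma_e\cap B(0,T)}\min\{1,|h|/t\}^pK(h)\,dh.
\]
In particular, in the range $t\le T$, changing $t$ and $T$ by bounded factors changes $H(t,T)$ by a bounded factor.
\item[(b)] If $s<1$, there is $c'\in(0,1)$ such that $\Psi(r)\lesssim K(\{c'r\le|h|<r\})$ for all $r>0$.
\item[(c)] If $B(x_0,\rho)\subset G$ and $|z-x_0|\le\rho+t$, then $H(t,\rho)\lesssim w_t^G(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\{|h\cdot e|\le c|h|\}$ contributes at most $Ac^p\Psi(r)$ to the right side of \eqref{N}. Choose $c$ with $Ac^p=\frac12$. Since $K$ is even,
\begin{equation}\label{cone}
\Psi(r)\le4A\int_{\Gamma_e\cap B(0,r)}(|h|/r)^pK(h)\,dh.
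\end{equation}
Summing over $r=2^jt\le T$ bounds the sum in (a) by a multiple of the integral, which is at most $H(t,T)$. Conversely, $K(\{r\le|h|<2r\})\lesssim\Psi(2r)\lesssim\Psi(r)$, so $H(t,T)$ is bounded by a multiple of the sum.

For (b), the set $\{|h|<c'r\}$ contributes at most $A(c')^{(1-s)p}\Psi(r)$ to \eqref{N}, and this can be absorbed when $c'$ is small.

In (c), if $t>c\rho/2$, then $H(t,\rho)\le H(t,2t/c)\lesssim\Psi(t)$. Otherwise write $x_0-z=ae$ with $a\ge0$ and $|e|=1$. We claim that $z+h\in B(x_0,\rho)$ if $h\in\Gamma_e$ and $2t/c<|h|<c\rho/2$. This is clear if $a\le\rho/2$. If $a>\rho/2$, then $|h|<ca$ and
\[
|h-ae|^2\le a^2-ac|h|\le(a-c|h|/2)^2<\rho^2.
\]
By (a), we get $H(t,\rho)\simeq H(t,c\rho/2)\lesssim H(t,2t/c)+w_t^G(z)\lesssim w_t^G(z)$.
\end{proof}

Condition \eqref{S} describes functions that vanish on $U$. Truncation extends it to arbitrary values on $U$. We allow a general energy, for later use in \S\ref{s.explicit}.

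\begin{lemma}\label{l.trunc}
Let $S\subset S'$ and $V\subset\R^n\setminus S'$ be measurable, with $0<|S|<\infty$. Let $\mathcal J(g)=\int_{S'}\int_{S'}|g(x)-g(y)|^pJ(x,y)\,dy\,dx$, where $J\ge0$. Suppose that
\[
(g_S)^p\int_SK_U\lesssim\int_{S'}g^pK_U+\mathcal J(g)
\]
for all $g\ge0$ and all measurable $U\subset V$. Then every measurable $f:S'\cup V\to\R$ that is integrable on $S$ satisfies
\[
\int_S|f-f_S|^pK_V\lesssim\int_{S'}\int_V|f(x)-f(y)|^pK(x-y)\,dy\,dx+\mathcal J(f).
\]
\end{lemma}

\begin{proof}
Assume $f_S=0$ and put $m=\fint_Sf_+=\fint_Sf_-$. By the triangle inequality and the symmetry $f\mapsto-f$, it suffices to bound $\sum_{j\in\Z}2^{jp}\int_SK_{U_j}$, where $U_j=\{y\in V:2^j\le-f(y)<2^{j+1}\}$. Define
\[
g_j=\frac{2^j}{4m}f_+\quad\text{if }2^j\le4m,\qquad
g_j=\min\{(f+2^j)_+,2^{j-1}\}\quad\text{if }2^j>4m.
\]
Then $(g_j)_S\ge2^{j-2}$, by Chebyshev's inequality in the second case. Also $g_j(x)\le|f(x)-f(y)|$ for $y\in U_j$. Finally $\sum_j|g_j(x)-g_j(x')|\le3|f(x)-f(x')|$, whence $\sum_j\mathcal J(g_j)\le3^p\mathcal J(f)$. Apply the hypothesis to $g_j$ and $U_j$, and sum over $j$.
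\end{proof}

The moment condition lets us pass from one scale to the next smaller one.

\begin{lemma}\label{l.descent}
Suppose that \eqref{N} holds and $\Psi$ is doubling. There is $L\ge1$ with the following property. Let $f\in L^\infty(\R^n)$, $B=B(x_0,r)$, and
\[
t_j=2^{-j}r,\qquad B_j=B\big(x_0,r+L(r-t_j)\big),\qquad N_j=\sup_{|z|\le2nt_j}\|\Delta_zf\|_{L^p(B_j)}.
\]
Then $\int_B|f-f_B|^p\le2^nN_0^p$, $N_j\to0$, and
\[
N_j\le N_{j+1}+C\big(E_{(L+4)B}(f)/\Psi(t_j)\big)^{1/p},\qquad j\ge0.
\]
\end{lemma}

\begin{proof}
The first two claims follow from Jensen's inequality and the continuity of translations. Write $t=t_j$ and $E=E_{(L+4)B}(f)$. Given a unit vector $e$, inequality \eqref{cone} provides $h\in\Gamma_e\cap B(0,t)$ with
\[
\|\Delta_hf\|^p_{L^p((L+3)B)}\lesssim(|h|/t)^pE/\Psi(t).
\]
The vector $v=\lceil t/|h|\rceil h$ satisfies $|v|\le2t$, $v\cdot e\ge ct$ and $\|\Delta_vf\|^p_{L^p((L+1)B)}\lesssim E/\Psi(t)$. Taking $e$ orthogonal to the vectors already chosen, we find such vectors $v_1,\dots,v_n$ with $|\det(v_1,\dots,v_n)|\ge(ct)^n$.

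By Cramer's rule, every $z$ with $|z|\le2nt$ can be written as $\sum m_iv_i+z'$, where $m_i\in\Z$, $|z'|\le nt$ and $\sum|m_i||v_i|\le Lt/2$. Here $L$ depends only on $n$ and $c$. A path that starts in $B_j$ and follows these steps $\pm v_i$ stays in $B_{j+1}\subset(L+1)B$. The triangle inequality along this path, followed by the step $z'$, proves the claim.
\end{proof}

\begin{proposition}\label{p.poincare}
Let $\omega\in A_{s,p}$ and let $\Psi$ be finite. After increasing $\lambda$, we have
\begin{equation}\label{poincare}
\int_B\Big(|f-f_B|+\fint_B|f-f_B|\Big)^pw_r^G\lesssim\int_{\lambda B}\int_G|f(x)-f(y)|^pK(x-y)\,dy\,dx
\end{equation}
for all balls $B$ of radius $r$, open sets $G\supset\lambda B$ and $f\in L^p(G)$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{l.descent} and put $\lambda'=L+2n+4$. We first prove
\begin{equation}\label{P}
\Psi(r)\int_B|f-f_B|^p\lesssim E_{\lambda'B}(f).
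\end{equation}
By truncation and extension by zero, we may assume $f\in L^\infty(\R^n)$. Let $b_j=H(t_j,t_j)\simeq\Psi(t_j)$. Let $k\ge0$ be the first index with $b_{k+1}\le2b_k$, or $k=\infty$ if there is none. Then $\sum_{j<k}\Psi(t_j)^{-1/p}\lesssim\Psi(r)^{-1/p}$. If $k=\infty$, Lemma \ref{l.descent} gives \eqref{P}. Otherwise it remains to show that $\Psi(r)N_k^p\lesssim E_{\lambda'B}(f)$.

Write $t=t_k$. Since $p>1$,
\[
K(\{t/2\le|h|<t\})\ge b_k-2^{-p}b_{k+1}\gtrsim b_k\gtrsim\Psi(r).
\]
Let $\tau=t/(4\lambda)$, $B'=B(y,\tau)$ and $V=B(y,2t)\setminus\lambda B'$. Then $K_V\gtrsim\Psi(r)$ on $B'$. By \eqref{S} and Lemma \ref{l.trunc}, for $|z|\le\tau/2$,
\[
\Psi(r)\int_{\frac12B'}|\Delta_zf|^p\lesssim\Psi(r)\int_{B'}|f-f_{B'}|^p\lesssim E_{B(y,2t)}(f).
\]
Integration over $y\in(\lambda'-2)B$ gives $\Psi(r)\|\Delta_zf\|^p_{L^p((\lambda'-3)B)}\lesssim E_{\lambda'B}(f)$. Dividing a vector of length at most $2nt$ into $\lceil16n\lambda\rceil$ equal parts, we obtain the bound for $N_k$. This proves \eqref{P}.

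Now replace $\lambda$ by $\max\{\lambda,\lambda'\}$. By doubling, $w_r^G\lesssim\Psi(r)+K_{G\setminus\lambda B}$ on $B$. So \eqref{P} and Lemma \ref{l.trunc} bound $\int_B|f-f_B|^pw_r^G$ by the right side of \eqref{poincare}. Applying this also to $|f-f_B|$ in place of $f$ takes care of the constant term.
\end{proof}

\section{A boundedness criterion for $M_R$}

Here is the main result.

\begin{theorem}\label{t.main}
Let $s\ge0$ and $1<p<\infty$. A weight $\omega$ is $(s,p)$-admissible if and only if $\omega\in A_{s,p}$. The constant in \eqref{main} depends only on $n,s,p,A,\lambda$. Conversely, for an admissible weight one can take $\lambda=4$, with $A$ depending only on $n,s,p$ and the constant in \eqref{main}.
\end{theorem}

We prove the theorem after three propositions and a pointwise lemma. The first proposition serves for distant pairs $x,y$ in \eqref{main} and the second for nearby pairs. The third transfers both to an arbitrary open set. In all three we assume that $\omega\in A_{s,p}$, that $\Psi$ is finite, and that $\lambda$ is as in Proposition \ref{p.poincare}.

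\begin{proposition}\label{p.max}
There is $\beta>1$ such that, for all bounded open $G$, all $r>0$ and all $g\ge0$ with bounded support,
\[
\int_{\R^n}\big(M_r(g^\beta)\big)^{p/\beta}w_r^G\lesssim\int_{\R^n}g^pw_r^G+E^{2\lambda^3r}(g).
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and put $w(x)=w_r^G(x)+\varepsilon e^{|x|/r}$. Implicit constants will not depend on $\varepsilon$. For any $g\ge0$, let $\nu$ be the measure with density
\[
g(x)^pw(x)+\int_{|h|<2\lambda^3r}|\Delta_hg(x)|^pK(h)\,dh,
\]
and put $\|g\|=\nu(\R^n)^{1/p}$. This quantity is countably subadditive. We consider only $g$ with $\|g\|<\infty$.

\smallskip
{\bf A weak type estimate.} We claim that
\begin{equation}\label{weak}
t^pw(\{M_{2r}g>t\})\lesssim\|g\|^p,\qquad t>0.
\end{equation}
Fix $x$ and put $m=\sup_{\rho>0}\nu(B(x,\rho))/w(B(x,\rho))$. By the Besicovitch covering theorem, it suffices to show that $(g_{B_0})^p\lesssim m$ for each ball $B_0$ centered at $x$ with radius at most $2r$.

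Let $U=G\setminus B(x,(\lambda^3+1)r)$. By doubling, $w$ is comparable on $B(x,\lambda^3r)$ to the sum of $K_U$ and the constant $\Psi(r)+\varepsilon e^{|x|/r}$. For $B=B(x,\rho)$ with $\rho\le\lambda^2r$, condition \eqref{S} and Jensen's inequality therefore give
\begin{equation}\label{test}
(g_B)^pw(B)\lesssim\int_{\lambda B}g^pw+E_{\lambda B}(g)\le\nu(\lambda B).
\end{equation}
Put $V(B)=w(B)+\Psi(\rho)|B|$. By \eqref{test} and \eqref{P},
\begin{equation}\label{test2}
\Big(\fint_B|g-g_B|\Big)^pV(B)\lesssim\nu(\lambda B).
\end{equation}
If $\rho\le\lambda r$, apply the first inequality of \eqref{test} to the ball $\lambda B$ and the function $(1-|\cdot-x|/\rho)_+$. This gives $V(\lambda B)\lesssim V(B)$. Also $V(B)\simeq w(B)$ if $r\le\rho\le\lambda r$. Hence there is a constant $D$ such that
\[
2V(\lambda B)\le DV(B)\quad(\rho\le\lambda r),\qquad w(\lambda B)\le Dw(B)\quad(r\le\rho\le\lambda r).
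\]

Let $B_i=\lambda^iB_0$, and let $k\ge0$ be the first index with $w(B_{k+1})\le Dw(B_k)$. The radius of $B_k$ is at most $\lambda r$, and \eqref{test} gives $(g_{B_k})^p\lesssim m$. The ratios $q_i=w(B_i)/V(B_i)\le1$ satisfy $q_{i+1}\ge2q_i$ for $i<k$. Thus $q_i\le2^{i-k}$ for $i\le k+1$. By \eqref{test2},
\[
|g_{B_i}-g_{B_{i+1}}|^p\lesssim\frac{\nu(B_{i+2})}{V(B_{i+1})}\lesssim mq_{i+2}\lesssim2^{i-k}m,\qquad 0\le i<k.
\]
Summing the $p$th roots gives $(g_{B_0})^p\lesssim m$, and \eqref{weak} follows.

\smallskip
{\bf A gain in integrability.} Since $G$ is bounded and $\Psi$ is doubling, $w_r^G$ grows at most polynomially. So $w(x)e^{-|x|/r}$ is bounded above and away from zero, and $M_r$ is bounded on $L^p(w)$. Moreover $|\Delta_hM_rg|\le M_r(\Delta_hg)$, so that
\begin{equation}\label{commute}
E^T(M_rg)\lesssim E^T(g),\qquad T>0.
\end{equation}
Hence $\|M_rg\|\le a\|g\|$ for all $g$ and some finite $a\ge1$. For any such $a$, the function $u=\sum_{j\ge0}(2a)^{-j}M_r^jg$ satisfies $g\le u$, $\|u\|\le2\|g\|$ and $M_ru\le2au$.

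Let $Q$ be a cube of diameter at most $r$. Let $F$ be the dyadic maximal function of $u$ in $Q$, truncated at a height $N>u_Q$. Then $F\le C_nau$. The Calder\'on--Zygmund decomposition gives $\int_{\{F>t\}}u\le2^nt|\{F>t\}|$ for $t\ge u_Q$. For $\eta>0$, integration in $t$ yields
\[
\fint_QF^\eta u\le(u_Q)^{1+\eta}+2^n\eta\fint_QF^{1+\eta}\le(u_Q)^{1+\eta}+2^nC_na\eta\fint_QF^\eta u.
\]
Take $\eta=(2^{n+1}C_na)^{-1}\le1$ and $\gamma=1+\eta$, and let $N\to\infty$. We get $\fint_Qu^\gamma\le2(u_Q)^\gamma$. A ball $B(x,\rho)$ is covered by boundedly many cubes of diameter $\rho$ inside $B(x,2\rho)$. Thus $(M_r(g^\gamma))^{1/\gamma}\lesssim M_{2r}u$, and by \eqref{weak},
\begin{equation}\label{weak2}
t^pw\big(\{(M_r(g^\gamma))^{1/\gamma}>t\}\big)\lesssim\|g\|^p,
\end{equation}
with a constant independent of $a$.

\smallskip
{\bf The strong type estimate.} Let $1\le\beta<\gamma$ and $\theta=\beta/\gamma\in[\frac12,1)$. Put $\phi_t(b)=t^{1-\theta}(b^\theta-t^\theta)_+$ and $g_t=\phi_t\circ g$. Since $g^\theta\le t^\theta+t^{\theta-1}g_t$, Minkowski's inequality shows that
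\[
\{(M_r(g^\beta))^{1/\beta}>4t\}\subset\{(M_r(g_t^\gamma))^{1/\gamma}>t\}.
\]
For $0\le b'<b$ we have $0\le\phi_t(b)-\phi_t(b')\le\chi_{\{t<b\}}(t/b)^{1-\theta}(b-b')$. Applying \eqref{weak2} to $g_t$, we obtain
\begin{equation}\label{strong}
\int\big(M_r(g^\beta)\big)^{p/\beta}w\lesssim\int_0^\infty\|g_t\|^p\,\frac{dt}t\le\frac{\|g\|^p}{p(1-\theta)}.
\end{equation}
With $\beta=1$, this and \eqref{commute} give $\|M_rg\|^p\lesssim a\|g\|^p$. So the least possible $a\ge1$ satisfies $a^p\lesssim a$, that is, $a\le a_0$ with $a_0$ independent of $G,r,\varepsilon$. Finally use \eqref{strong} with $a=a_0$ and $\beta=(1+\gamma)/2$, and let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{p.modulus}
For all $T>0$ and $f\in L^p(\R^n)$,
\[
\int_{|h|<T}\Omega(f,|h|)^pK(h)\,dh\lesssim E^T(f).
\]
\end{proposition}

\begin{proof}
Write $H(t)=H(t,T)$. We first show that
\begin{equation}\label{onescale}
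H(t)\,\Omega(f,t)^p\lesssim E^T(f),\qquad0<t\le T.
\end{equation}
Apply \eqref{poincare} with $\tau=t/(4\lambda)$, $B=B(y,\tau)$ and $G=B(y,T/2)$. On $B$ we have $w^G_\tau\ge H(\tau,T/4)\simeq H(t)$. Hence
\[
H(t)\fint_B\int_B|f(x)-f(x')|^p\,dx\,dx'\lesssim\int_{\lambda B}\int_{|h|<T}|\Delta_hf(x)|^pK(h)\,dh\,dx.
\]
Integration over $y\in\R^n$ gives $H(t)\fint_{B(0,\tau)}\|\Delta_hf\|_p^p\,dh\lesssim E^T(f)$. Now \eqref{onescale} follows from \eqref{kfun}.

The function $H$ is continuous and non-increasing, while $t^pH(t)$ is non-decreasing and tends to $0$ as $t\to0$. Let $\Lambda>1$ be a constant to be chosen. Put $t_{-2}=t_{-1}=\infty$ and $t_0=T$. For $k\ge0$, let $t_{k+1}$ be the largest $t\in(0,t_k)$ with
\begin{equation}\label{sequence}
H(t)\ge\Lambda H(t_k)\qquad\text{and}\qquad t^pH(t)\le\Lambda^{-1}t_k^pH(t_k),
\end{equation}
and let $t_{k+1}=0$ if there is no such $t$. Then $t_k\to0$. Put $X_k=H(t_k)\Omega(f,t_k)^p$ if $0<t_k<\infty$, and $X_k=0$ otherwise.

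Fix $k\ge0$ with $t_k>0$. By continuity, either $H\le\Lambda H(t_k)$ on $(t_{k+1},t_k]$, or $t_{k+1}>0$ and $t_k^pH(t_k)=\Lambda t_{k+1}^pH(t_{k+1})$. Using the monotonicity of $\Omega(f,t)$ in the first case and that of $\Omega(f,t)/t$ in the second, we get
\begin{equation}\label{block}
\int_{t_{k+1}<|h|<t_k}\Omega(f,|h|)^pK(h)\,dh\le\Lambda(X_k+X_{k+1}).
\end{equation}

Let $f_k=P_{t_{k+1}}f-P_{t_{k-1}}f$. Then
\[
\Omega(f,t_k)\le\Omega(f_k,t_k)+\|f-P_{t_{k+1}}f\|_p+t_k\|\nabla P_{t_{k-1}}f\|_p.
\]
By \eqref{onescale}, \eqref{kfun} and \eqref{sequence}, it follows that
\[
X_k\lesssim E^T(f_k)+\Lambda^{-1}(X_{k-1}+X_{k+1}).
\]
We split $E^T(f_k)$ into three ranges, some of which may be empty.
\begin{itemize}
\item If $0<|h|\le t_{k+2}$, then $\|\Delta_hf_k\|_p\lesssim|h|\,\Omega(f,t_{k+1})/t_{k+1}$. The integral of $|h|^pK$ over this range is at most $t_{k+2}^pH(t_{k+2})$. The contribution is thus $\lesssim\Lambda^{-1}X_{k+1}$.
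\item If $t_{k-2}\le|h|<T$, then $\|\Delta_hf_k\|_p\lesssim\Omega(f,t_{k-1})$. The integral of $K$ over this range is at most $H(t_{k-2})$. The contribution is thus $\lesssim\Lambda^{-1}X_{k-1}$.
\item For the remaining $h\in B(0,T)$ we use $\|\Delta_hf_k\|_p\le2\|\Delta_hf\|_p$. Let $Y_k$ be the integral of $\|\Delta_hf\|_p^pK$ over these $h$. Then $\sum_kY_k\le4E^T(f)$.
\end{itemize}
Altogether $X_k\le C_0Y_k+C_0\Lambda^{-1}(X_{k-1}+X_{k+1})$, where $C_0\ge1$ does not depend on $\Lambda$. Choose $\Lambda=4C_0$ and sum. With \eqref{onescale}, this gives
\[
\sum_{k=0}^mX_k\le8C_0E^T(f)+X_{m+1}\lesssim E^T(f)
\]
for every $m$. Now \eqref{block} completes the proof.
\end{proof}

We next introduce an operator that controls the differences of $M_Rf$ for all $R$ at once. Let $G$ be bounded, $f\in L^1(G)$, $x\in G$ and $0<t\le\infty$. Define
\[
D_tf(x)=\sup|f_B-f_{B'}|,
\]
where the supremum is over all balls $B=B(y,r)$ and $B'=B(y',r')$ such that
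\[
x\in B',\qquad B\subset B(x,d(x)),\qquad2|y-y'|\le r-r'\le4t.
\]
The operator $D_t$ is sublinear and non-decreasing in $t$, and $D_tf(x)=D_\infty f(x)$ for $t\ge d(x)$. Shrinking both balls slightly towards $x$ shows that $D_tf(x)$ is lower semicontinuous in $(x,t)$.

\begin{lemma}\label{l.point}
We have $D_{2t}f\le2D_tf$ and $D_tf\lesssim M_df$. If $f$ is also smooth in $G$, then $D_tf\lesssim M_d(\min\{t,d\}|\nabla f|)$. If $f\ge0$, $x$ is a Lebesgue point of $f$, $y\in G\setminus\{x\}$ and $\delta=|x-y|+|R(x)-R(y)|$, then
\begin{equation}\label{point}
M_Rf(x)\le M_Rf(y)+|f(x)-f(y)|+D_\delta f(x).
\end{equation}
\end{lemma}

\begin{proof}
Join $B_0=B$ to $B_1=B'$ by balls $B_\tau$ whose centers and radii are affine in $\tau$. These balls decrease, contain $x$ and lie in $B(x,d(x))$. Hence $\fint_{B_\tau}|g|\le2^nM_dg(x)$ for every $g$, which gives $D_tf\lesssim M_df$. Inserting $B_{1/2}$ gives $D_{2t}f\le2D_tf$.

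Let $f$ be smooth and $\sigma=r-r'$. Differentiation in $\tau$ gives
\[
|f_B-f_{B'}|\le2\sigma\int_0^1\fint_{B_\tau}|\nabla f|\,d\tau.
\]
On $B_\tau$ we have $d\ge\tau\sigma/2$. For $\tau\ge\frac12$ this yields $\sigma\le4\min\{t,d\}$ on $B_\tau$. For $\tau\le\frac12$ we use $|B_\tau|\ge2^{-n}|B|$, Fubini's theorem and $\sigma|\{\tau:z\in B_\tau\}|\le4\min\{t,d(z)\}$. The gradient bound follows.

For \eqref{point}, let $0\le r\le R(x)$. If $r\le4\delta$, concentric balls $B'$ shrinking to $x$ show that $f_{B(x,r)}\le f(x)+D_\delta f(x)$, and we use $f(y)\le M_Rf(y)$. If $r>4\delta$, take $B=B(x,r)$ and $B'=B(y,r-2\delta)$. Since $r-2\delta\le R(y)$, we get $f_B\le M_Rf(y)+D_\delta f(x)$.
\end{proof}

\begin{proposition}\label{p.D}
Let $G$ be a bounded open set and $f\in L^p(G)$. Then $I_1+I_2\lesssim E_G(f)$, where
\[
I_1=\int_G\int_{|h|<d(x)}\big(D_{|h|}f(x)\big)^pK(h)\,dh\,dx,\qquad
I_2=\int_G\big(D_\infty f(x)\big)^pw^G_{d(x)}(x)\,dx.
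\]
\end{proposition}

\begin{proof}
Write $w_t=w_t^G$. Take a Whitney cover of $G$ by balls $B_i=B(x_i,r_i)$, with $r_i=d(x_i)/(20\lambda)$, such that the balls $10\lambda B_i$ have bounded overlap. Let $(\varphi_i)$ be a smooth partition of unity on $G$ with $\varphi_i$ supported in $2B_i$ and $|\nabla\varphi_i|\lesssim1/r_i$. Put
\[
c_i=f_{B_i},\qquad a_i=\fint_{10B_i}|f-f_{10B_i}|,\qquad
u_i=\varphi_i(f-c_i),\qquad v_i=\varphi_i(|f-c_i|+a_i).
\]
Then $f=\tilde f+\sum u_i$, where $\tilde f=\sum c_i\varphi_i$. If $2B_j$ meets $2B_i$, then $r_j\simeq r_i$ and $B_j\subset10B_i$, so $|c_i-c_j|\lesssim a_i$. Consequently
\begin{equation}\label{whitney}
|u_i|\le v_i,\qquad|\nabla\tilde f|\lesssim\sum_iv_i/r_i.
\end{equation}
Let
\[
\mathcal E_i=\int_{10\lambda B_i}\int_G|f(x)-f(y)|^pK(x-y)\,dy\,dx,\qquad
\rho_i=\sup\{d(x):B(x,d(x))\cap3B_i\ne\emptyset\}.
\]
Then $\sum\mathcal E_i\lesssim E_G(f)$ and $\rho_i\ge20\lambda r_i$. Some ball in $G$ of radius at least $\rho_i/2$ has distance at most $5r_i$ from each point of $2B_i$. By Lemma \ref{l.cone}(c), $H(r_i,\rho_i)\lesssim w_{r_i}$ on $2B_i$. The product rule gives
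\[
E^{r_i}(u_i)+E^{r_i}(v_i)\lesssim E_{3B_i}(f)+\Psi(r_i)\int_{3B_i}(|f-c_i|+a_i)^p.
\]
Applying \eqref{poincare} to $10B_i$, we therefore obtain
\begin{equation}\label{local}
\int v_i^pw_{r_i}+H(r_i,\rho_i)\|v_i\|_p^p+E^{r_i}(u_i)+E^{r_i}(v_i)\lesssim\mathcal E_i.
\end{equation}

\smallskip
{\bf The integral $I_1$.} For $t>0$, let $g=\tilde f+\sum_{r_i>t}P_tu_i$. Apply Lemma \ref{l.point} to $f-g$ and to the smooth function $g$. By \eqref{whitney}, $D_tf\lesssim M_d(\sum_iF_i)$, where
\[
F_i=\min\{1,t/r_i\}\,v_i+\chi_{\{t<r_i\}}\big(|u_i-P_tu_i|+t|\nabla P_tu_i|\big).
\]
Each $F_i$ is supported in $3B_i$. At points with $d(x)>t$, only indices with $\rho_i>t$ contribute. The maximal theorem, bounded overlap and \eqref{kfun} give
\[
\int_{\{d>t\}}(D_tf)^p\lesssim\sum_{\rho_i>t}\min\{1,t/r_i\}^p\|v_i\|_p^p+\sum_{r_i>t}\Omega(u_i,t)^p.
\]
Put $t=|h|$ and integrate against $K$. By Proposition \ref{p.modulus} and \eqref{local},
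\[
I_1\lesssim\sum_i\big(H(r_i,\rho_i)\|v_i\|_p^p+E^{r_i}(u_i)\big)\lesssim E_G(f).
\]

\smallskip
{\bf The integral $I_2$.} Lemma \ref{l.point} and \eqref{whitney} give $D_\infty f\lesssim M_d(\sum v_i)$. For $k\in\Z$ and integers $m\ge0$, let
\begin{gather*}
G_k=\{x\in G:2^{k-1}<d(x)\le2^k\},\\
\mathcal I_{k,m}=\{i:\rho_i>2^{k-1},\ 2^{k-m-1}<r_i\le2^{k-m}\},\qquad V_{k,m}=\sum_{i\in\mathcal I_{k,m}}v_i.
\end{gather*}
If $x\in G_k$ and $B(x,d(x))$ meets $2B_i$, then $r_i\le2^k$ and $\rho_i>2^{k-1}$. Thus $D_\infty f\lesssim\sum_mM_dV_{k,m}$ on $G_k$.

The function $V_{k,m}$ vanishes outside $\{d\le C2^{k-m}\}$. For $x\in G_k$ and $0<\rho\le d(x)$, each point $z$ of this set satisfies $|z-x|\ge(1-2C2^{-m})\rho$. The set therefore occupies a fraction $\lesssim2^{-m}$ of $B(x,\rho)$. With $\eta=1-1/\beta>0$, H\"older's inequality gives
\[
M_dV_{k,m}\lesssim2^{-m\eta}\big(M_{2^k}(V_{k,m}^\beta)\big)^{1/\beta}\qquad\text{a.e. on }G_k.
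\]
By Proposition \ref{p.max} and bounded overlap,
\[
\int_{G_k}(M_dV_{k,m})^pw_{2^k}\lesssim2^{-m\eta p}\sum_{i\in\mathcal I_{k,m}}\Big(\int v_i^pw_{2^k}+E^{2\lambda^32^k}(v_i)\Big).
\]
For these $i$ we have $r_i\le2^k<2\rho_i$. Hence, by Lemma \ref{l.cone}(a),
\[
w_{2^k}\lesssim w_{r_i}+H(r_i,\rho_i),\qquad
E^{2\lambda^32^k}(v_i)\lesssim E^{r_i}(v_i)+H(r_i,\rho_i)\|v_i\|_p^p.
\]
So each term of the last sum is $\lesssim\mathcal E_i$ by \eqref{local}. For fixed $m$, the sets $\mathcal I_{k,m}$ are disjoint. Summing over $k$ and using Minkowski's inequality in $m$, we conclude that
\[
I_2^{1/p}\lesssim\sum_{m\ge0}2^{-m\eta}E_G(f)^{1/p}\lesssim E_G(f)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
{\bf Sufficiency when $\Psi$ is finite.} We may assume $f\ge0$. We may also assume that $G$ is bounded. Indeed, on $G\cap B(0,k)$ the radius functions $\min\{R(x),k-|x|\}$ equal $R(x)$ for all large $k$, and Fatou's lemma applies.

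By symmetry and \eqref{point}, the left side of \eqref{main} is bounded by a constant times
\[
E_G(f)+I_2+\int_G\int_{|h|<d(x)}\ \sup_{|h|\le t\le d(x)}\Big(\frac{|h|}t\Big)^{sp}\big(D_tf(x)\big)^pK(h)\,dh\,dx.
\]
By Proposition \ref{p.D}, it suffices to bound the last term by a multiple of $I_1$. If $s\ge1$, this follows from $D_tf\le2(t/|h|)D_{|h|}f$. If $s<1$, let $t_j=2^{-j}d(x)$ and dominate the supremum by a sum over the $j\ge0$ with $t_j\ge|h|$. By Lemma \ref{l.cone}(b), the inner integral is then at most a constant times
\[
\sum_{j\ge0}\Psi(t_j)\big(D_{t_j}f(x)\big)^p\lesssim\sum_{j\ge0}\int_{c't_j\le|h|<t_j}\big(D_{|h|}f(x)\big)^pK(h)\,dh.
\]
The annuli have bounded overlap, so \eqref{main} follows.

\smallskip
{\bf Sufficiency when $\Psi\equiv\infty$.} We show that $E_G(f)<\infty$ forces $f$ to be locally constant. Then $M_Rf=|f|$ a.e., and \eqref{main} is trivial. Let $B$ be a ball of radius $r$ with $3B\subset G$, and let $g=P_\varepsilon f$ with $\varepsilon<r/2$. Then
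\[
\int_{|h|<r}\|\Delta_hg\|_{L^p(B)}^pK(h)\,dh\le E_G(f)<\infty.
\]
Suppose that $\nabla g(B)$ spans a subspace $Z\ne\{0\}$, and let $\pi$ be the orthogonal projection onto $Z$. Choose a smaller concentric ball $B'$ such that $\nabla g(B')$ still spans $Z$. For small $h$ we have
\[
\|h\cdot\nabla g\|_{L^p(B')}\ge c_g|\pi h|,\qquad|\Delta_hg-h\cdot\nabla g|\le C_g|h||\pi h|\quad\text{on }B'.
\]
So $|\pi h|^pK(h)$ is integrable near the origin, contrary to \eqref{N}. Hence $g$ is constant on $B$, and we let $\varepsilon\to0$.

\smallskip
{\bf Necessity of \eqref{S}.} Let $B=B(0,r)$, let $f\ge0$ be bounded on $4B$, and let $U$ be compact and disjoint from $\overline{4B}$. Let $U'$ be a small open neighbourhood of $U$. Take $G=4B\cup U'$, $f=0$ on $U'$ and $R=2r\chi_B$. Then $M_Rf\ge2^{-n}f_B$ on $B$ and $M_Rf=0$ on $U'$. Also $|R(x)-R(y)|\le|x-y|$ on $B\times U'$. So \eqref{main} gives
\[
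(f_B)^p\int_BK_{U'}\lesssim E_G(f)=2\int_{4B}f^pK_{U'}+E_{4B}(f).
\]
Letting $U'$ shrink to $U$ proves \eqref{S} with $\lambda=4$.

\smallskip
{\bf Necessity of \eqref{N}.} Let $B=B(0,r)$, $G=4B$ and $f(x)=(x\cdot e)_+$. Then $E_G(f)\lesssim r^n\int_{|h|<8r}|h\cdot e|^pK(h)\,dh$. By Lemma \ref{l.doubling}, $\Psi$ is doubling or identically infinite. It is thus enough to prove
\begin{equation}\label{nec}
r^{n+p}\Psi(r)\lesssim E_G(f).
\end{equation}
Let $B^-=\{x\in B:x\cdot e<0\}$. If $x\in B^-$ and $R(x)=2r$, then $M_Rf(x)-f(x)\gtrsim r$.

For $s\ge1$, take the $1$-Lipschitz function $R(x)=\min\{2r,(3r-|x|)_+\}$. The function $v=M_Rf-f$ vanishes outside $3B$, and $E^r(v)\le E_G(v)\lesssim E_G(f)$ by \eqref{main}. For $|h|<r$ and $N=\lceil6r/|h|\rceil$, we have $\|v\|_p\le\|\Delta_{Nh}v\|_p\le N\|\Delta_hv\|_p$. Hence $\Psi(r)\|v\|_p^p\lesssim E^r(v)$, which gives \eqref{nec}.

For $s<1$, select the cubes of a grid of mesh $\varepsilon$ independently with probability $\frac12$. Let $S$ be the part of $B^-$ covered by the selected cubes, and take $R=2r\chi_S$. For $x\in S$ and $y\in B(x,r)\setminus S$,
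\[
r\lesssim|M_Rf(x)-M_Rf(y)|+|f(x)-f(y)|.
\]
Thus \eqref{main} gives $r^{p-sp}\int_S\int_{B(x,r)\setminus S}\omega(x-y)\,dy\,dx\lesssim E_G(f)$. A pair with $x\in B^-$ and $\sqrt n\,\varepsilon<|x-y|<r$ occurs in this integral with probability at least $\frac14$. Taking expectations and letting $\varepsilon\to0$ proves \eqref{nec}.
\end{proof}

\section{Explicit conditions on weights}\label{s.explicit}

We now remove the test functions from \eqref{S} in two situations. The first is that of Theorem \ref{t.intro}. The second, Theorem \ref{t.tail}, concerns kernels with a tail bound.

\begin{proof}[Proof of Theorem \ref{t.intro}]
Write $\omega_U=\omega*\chi_U$. By H\"older's inequality and the choice $f=v^{-1/(p-1)}$, condition \eqref{smeared} is equivalent to
\begin{equation}\label{linear}
(f_Q)^p\int_Q\big(\omega_U+\mu(\ell)\big)\le A\int_Qf^p\big(\omega_U+\mu(\ell)\big)\qquad\text{for all }f\ge0.
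\end{equation}
Clearly (b) implies (a).

\smallskip
{\bf (a) implies (c).} For $s=0$ we have $K=\omega$ and $\Psi=\mu$. By Theorem \ref{t.main} and Lemmas \ref{l.doubling} and \ref{l.cone}(b), $\mu$ is doubling and $\mu(r)\lesssim\mu(r)-\mu(c'r)$. Iterating the latter gives the constant $L$. Let $B$ be the ball circumscribed about $Q$, and let $f\ge0$ vanish outside $Q$. Then $E_{4B}(f)\lesssim\mu(\ell)\int_Qf^p$, and $\omega_{U\cap4B}\lesssim\mu(\ell)$ on $Q$. So \eqref{S} for the set $U\setminus4B$ gives \eqref{linear}.

\smallskip
{\bf (c) implies (b).} First, $\mu$ is doubling. To see this, use \eqref{linear} with $Q$ centered at $0$, $U=B(0,\ell)$ and $f=\chi_{B(0,\ell/8)}$. Since $|Q\cap B(h,\ell)|\gtrsim\ell^n$ for $|h|<5\ell/4$, we get $\mu(5\ell/4)\lesssim\mu(9\ell/8)$.

Next we show that bounded functions $f\ge0$ satisfy
\begin{equation}\label{homog}
(f_Q)^p\int_Q\omega_U\lesssim\int_Qf^p\omega_U+\mu(\ell)\int_Q|f-f_Q|^p.
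\end{equation}
Assume $f_Q=1$. If $\fint_Q|f-1|^p\ge2^{-p-n-1}$, this follows at once from \eqref{linear}. Otherwise the set $F=\{x\in Q:f(x)<\frac12\}$ satisfies $|F|\le2^p\int_Q|f-1|^p<2^{-n-1}|Q|$. The Calder\'on--Zygmund decomposition covers almost all of $F$ by disjoint subcubes $Q_j$ with $2^{-n-1}<|F\cap Q_j|/|Q_j|\le\frac12$. Apply \eqref{linear} to $\chi_{Q_j\setminus F}$ on $Q_j$ and sum. This gives
\[
\int_F\omega_U\lesssim\int_{Q\setminus F}\omega_U+\mu(\ell)|F|,
\]
and \eqref{homog} follows.

Let $x_0$ be the center of $Q$ and let $V=B(x_0,(N+n)\ell)\setminus Q$. Then $\omega_V\ge\mu(N\ell)-\mu(n\ell)$ on $Q$. By \eqref{homog}, Lemma \ref{l.trunc} applies with $s=0$, $S=S'=Q$ and $J=\mu(\ell)/|Q|$. For bounded $f$ it yields
\[
\big(\mu(N\ell)-\mu(n\ell)\big)\int_Q|f-f_Q|^p\lesssim\int_Q\int_V|f(x)-f(y)|^p\omega(x-y)\,dy\,dx+\mu(\ell)\int_Q|f-f_Q|^p,
\]
uniformly in $N$. Since $\mu(L^j\ell)\ge2^j\mu(\ell)$, the last term can be absorbed for a large fixed $N$. With $r=\ell/2$, $B=B(x_0,r)$ and $\lambda=2(N+n)$, we obtain
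\begin{equation}\label{P0}
\mu(\ell)\int_Q|f-f_Q|^p\lesssim\int_{\lambda B}\int_{\lambda B}|f(x)-f(y)|^p\omega(x-y)\,dy\,dx.
\end{equation}

Now fix $s\ge0$. Taking $f(x)=x\cdot e$ in \eqref{P0} and using doubling, we find that
\[
\mu(t)\lesssim t^{-p}\int_{|h|<t}|h\cdot e|^p\omega(h)\,dh\le\int_{|h|<t}\frac{|h\cdot e|^p}{|h|^p}\,\omega(h)\,dh,\qquad t>0.
\]
The first inequality gives \eqref{N} if $s\le1$. If $s>1$, the function $|h|^{(1-s)p}\chi_{B(0,r)}(h)$ is a positive superposition of the functions $\chi_{B(0,t)}$. The inequality between the outer terms then gives \eqref{N}.

Finally, let $U\subset\R^n\setminus\lambda B$ be compact and put $U_\tau=\{y\in U:|y-x_0|^{-sp}>\tau\}$. On $Q$ we have $K_U\simeq\int_0^{r^{-sp}}\omega_{U_\tau}\,d\tau$. Integrate \eqref{homog} for the sets $U_\tau$. The error term is $r^{-sp}\mu(\ell)\int_Q|f-f_Q|^p$, which is $\lesssim E_{\lambda B}(f)$ by \eqref{P0}. This proves \eqref{S}, and Theorem \ref{t.main} gives (b).
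\end{proof}

\begin{remark}
Under (c), the constant in \eqref{main} is uniform for $s$ in bounded intervals. Indeed, $A$ and $\lambda$ are uniform there. The sufficiency proof otherwise depends on $s$ only through Lemma \ref{l.cone}(b), which under (c) holds with $c'=1/L$ and constant $2$.
\end{remark}

\begin{example}\label{ex}
(i) Every $A_p$ weight satisfies (c). Such a weight is doubling, hence reverse doubling. The inequality $(f_Q)^pv(Q)\le[\omega]_{A_p}\int_Qf^pv$ is linear in $v$, and it holds for constants and for translates of $\omega$. This gives \eqref{linear}. The same argument shows that the even part of any $A_p$ weight is in $A_p$, so we recover \cite[Theorem 4.1]{LV}.

(ii) The weight $|h|^{\varepsilon-n}$ satisfies (c) for every $\varepsilon>0$. The part of $U$ within distance $2n\ell$ of the center of $Q$ contributes $\lesssim\mu(\ell)$ to $\omega_U$. The contribution of the rest is comparable to a constant on $Q$.

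(iii) Let $n\ge2$, $0<\varepsilon<1$, and let $\Gamma$ be an open circular double cone with vertex $0$. Then $\omega=|h|^{\varepsilon-n}\chi_\Gamma$ satisfies (c). Summing over dyadic annuli gives $\|\Delta_z\omega\|_1\lesssim|z|^\varepsilon$, so the oscillation of $\omega_U$ on $Q$ is $\lesssim\mu(\ell)$.

(iv) Let $n\ge2$ and $a\ge p-1$. The doubling weight $|h_1|^a$ does not satisfy (c). Take $U=(-\eta,\eta)\times(-N,N)^{n-1}$ in \eqref{linear}, divide by $|U|$, and let $N\to\infty$ and then $\eta\to0$. This would give $|h_1|^a\in A_p$, which is false.
\end{example}

\begin{theorem}\label{t.tail}
Suppose that $\int_{|h|\ge r}K(h)\,dh\lesssim\Psi(r)<\infty$ for all $r>0$. Then $\omega$ is $(s,p)$-admissible if and only if \eqref{N} holds for some $A$.
\end{theorem}

\begin{proof}
By Theorem \ref{t.main}, we need only derive \eqref{S} from \eqref{N}. We have $\Psi(t)\simeq H(t,t)\simeq H(t,\infty)$, so $\Psi$ is doubling. Moreover,
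\[
H(t,\infty)-H(2t,\infty)\ge(1-2^{-p})H(t,t)\gtrsim H(t,\infty).
\]
Hence $\Psi(2^{-j}r)\gtrsim q^j\Psi(r)$ for some $q>1$, and Lemma \ref{l.descent} gives \eqref{P}. If $B$ has radius $r$ and $U\cap2B=\emptyset$, then $K_U\lesssim\Psi(r)$ on $B$. Therefore
\[
(f_B)^p\int_BK_U\lesssim\int_Bf^pK_U+\Psi(r)\int_B|f-f_B|^p\lesssim\int_Bf^pK_U+E_{\lambda'B}(f).\qedhere
\]
\end{proof}

\begin{example}
Let $\Theta\ge0$ be any even, integrable, non-zero function on the unit sphere. If $\max\{0,(s-1)p\}<\varepsilon<sp$, then $\omega(h)=\Theta(h/|h|)|h|^{\varepsilon-n}$ is $(s,p)$-admissible. Indeed, the tail bound follows from homogeneity, and \eqref{N} from $\min_{|e|=1}\int|\zeta\cdot e|^p\Theta(\zeta)\,d\zeta>0$. In view of Example \ref{ex}(iv), the class $A_{s,p}$ does depend on $s$ when $n\ge2$.
\end{example}

\section{Two endpoint results}\label{s.end}

We first apply Proposition \ref{p.D} to H\"older radius functions. Write
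\[
|f|^p_{W^{s,p}(G)}=\int_G\int_G\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx.
\]

\begin{theorem}\label{t.holder}
Let $0<s,\alpha<1$ and $1<p<\infty$. Let $R$ be a radius function on a bounded open set $G$, with $|R(x)-R(y)|\le L|x-y|^\alpha$. Then, for all $f\in L^p(G)$,
\[
|M_Rf|_{W^{\alpha s,p}(G)}\le C(n,s,p)\,\alpha^{-1/p}\big(L+(\diam G)^{1-\alpha}\big)^s\,|f|_{W^{s,p}(G)}.
\]
\end{theorem}

\begin{proof}
Assume $f\ge0$. The weight $|h|^{(1-s)p-n}$ belongs to $A_{1,p}$ by Example \ref{ex}(ii), and its kernel is $K(h)=|h|^{-n-sp}$. The bound for $I_1$ in Proposition \ref{p.D} gives
\[
\int_G\int_0^\infty\big(D_tf(x)\big)^p\,\frac{dt}{t^{1+sp}}\,dx\lesssim|f|^p_{W^{s,p}(G)}.
\]
Here the range $t>d(x)$ is controlled by the range $d(x)/2<t<d(x)$, because $D_tf(x)\le2D_{d(x)/2}f(x)$ for all $t$.

Let $L'=L+(\diam G)^{1-\alpha}$. In \eqref{point} we have $\delta\le L'|x-y|^\alpha$, and so
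\[
|M_Rf|^p_{W^{\alpha s,p}(G)}\lesssim|f|^p_{W^{\alpha s,p}(G)}+\int_G\int_0^\infty\big(D_{L'\rho^\alpha}f(x)\big)^p\,\frac{d\rho}{\rho^{1+\alpha sp}}\,dx.
\]
The first term is at most $(L')^{sp}|f|^p_{W^{s,p}(G)}$. The substitution $t=L'\rho^\alpha$ shows that the second is $\lesssim\alpha^{-1}(L')^{sp}|f|^p_{W^{s,p}(G)}$.
\end{proof}

Finally, for $p=1$ no weight with finite $\Psi$ is admissible. For $s\le1$ this covers every weight.

\begin{proposition}\label{p.one}
Let $p=1$, $s\ge0$, and let $\omega$ be a weight with finite $\Psi$. Then \eqref{main} fails, even if $G$ is a fixed, sufficiently large ball and $R$ is required to be $3$-Lipschitz.
\end{proposition}

\begin{proof}
After a dilation we may assume $\omega(B(0,1))>0$. Let $G=B(0,4)$, $0<\varepsilon<1/10$ and $f(x)=\varepsilon^{-n}(1-|x|/\varepsilon)_+$. Constants below may depend on $\omega$ but not on $\varepsilon$. Since $H(\varepsilon,1)\ge H(1,1)>0$,
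\[
E_G(f)\lesssim H(\varepsilon,8)\lesssim H(\varepsilon,1)<\infty.
\]
Choose $\xi\in B(0,1/\varepsilon)$ and $\tau\in[0,2\pi]$ independently and uniformly. Put
\[
R(x)=\min\big\{(|x|+2\varepsilon\sin(\xi\cdot x+\tau))_+,\ 4-|x|\big\},\qquad u=M_Rf.
\]
Then $R$ is a $3$-Lipschitz radius function, and the left side of \eqref{main} is at least $4^{-s}E_G(u)$.

Fix $0<|h|<1$. Let $N=\lceil10\varepsilon/|h|\rceil$ and $z=Nh$, so that $10\varepsilon\le|z|<2$. Let $\varepsilon<|x|<1$ and $x\cdot h\ge0$. With probability at least $c(n)>0$, the number $\xi\cdot z$ is within $\pi/6$ of $\pi$ and $\xi\cdot x+\tau$ is within $\pi/6$ of $\pi/2$, both modulo $2\pi$. In that event $R(x)\ge|x|+\varepsilon$ and $R(x+z)\le|x+z|-\varepsilon$. Hence $u(x)\gtrsim|x|^{-n}$ and $u(x+z)=0$. It follows that
\[
\log(1/\varepsilon)\lesssim\mathbb E\int_{B(0,1)}|\Delta_zu|\le N\,\mathbb E\int_{B(0,3)}|\Delta_hu|.
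\]
Since $1/N\gtrsim\min\{1,|h|/\varepsilon\}$, integration against $K$ gives $\mathbb E\,E_G(u)\gtrsim\log(1/\varepsilon)H(\varepsilon,1)$. This contradicts \eqref{main} as $\varepsilon\to0$.
\end{proof}

\end{document}
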